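\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf Convex Integer Maximization via Grid Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of De Loera, Hemmecke, Onn,
Rothblum and Weismantel that, for fixed $d$ and $A$, the {\em convex $n$-fold
integer program}
$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}$$
can be solved in polynomial time when the convex function $c$ is given by a
comparison oracle. The algorithm is a single loop: halve the spacing of a grid
in one coordinate, add short vectors to the current points, and discard the
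points that are redundant for the projected convex hull. It uses no zonotopes,
no edge-directions and no subroutine for linear integer programming.
Nothing beyond elementary convexity is assumed.
\vskip.2cm
\noindent
{\em keywords:} $n$-fold integer programming, convex maximization, scaling,
conformal sum, projection, computational complexity.
\end{abstract}

\section{Introduction}
\label{Introduction}

Over the last twenty years, $n$-fold systems have become a standard source of
integer programs that are tractable in variable dimension. One of the first
results of the subject, due to De Loera, Hemmecke, Onn, Rothblum and
Weismantel \cite{DHORW}, is that a convex function of a fixed number of linear
forms can be maximized over such a system in polynomial time. Its proof places
an algorithm from computational geometry on top of the theory of linear
$n$-fold programming. In this article we prove the theorem directly, without
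either of them. The problem is the following.

\vskip.2cm\noindent
{\bf Convex Integer Maximization}. The data are a matrix $B\in\Z^{m\times N}$,
vectors $b\in\Z^m$ and $w_1,\dots,w_d\in\Z^N$, and a convex function
$c:\R^d\to\R$. The task is to solve
$$\max\,\{c(w_1x,\dots,w_dx):\ Bx=b,\ x\in\N^N\}\ .$$

We keep the conventions of \cite{DHORW}. All integers are written in binary.
The function $c$ is available only through a {\em comparison oracle}, which
tells whether $c(u)\leq c(v)$. To {\em solve} the program is to output an
optimal point, or to report correctly that there is no feasible point, or to
report correctly that $\{x\in\R^N_+:Bx=b\}$ is unbounded. As in \cite{DHORW},
the last answer will be given only when the image of the feasible set under
$x\mapsto(w_1x,\dots,w_dx)$ is itself unbounded.

Our key lemma needs three definitions. A sum of vectors is {\em conformal} if
there is no coordinate in which one term is positive and another is negative.
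A sum $\sum g_j$ is {\em $B$-conformal} if both $\sum g_j$ and $\sum Bg_j$ are
conformal. For a positive integer $q$, a {\em grid of mesh $q$} is a lattice
$$L\ =\ q_1\Z\times\cdots\times q_N\Z\qquad\mbox{with every }q_i\in\{q,2q\}\ .$$
Finally, a finite set $G\subset\Z^N$ containing $0$ is a {\em set of moves}
for $B$ if, for each grid $L$ of mesh $1$, each vector in $L$ is a
$B$-conformal sum of elements of $G\cap L$, with repetitions allowed.

\begin{lemma}\label{Key}
Fix $d$. Convex integer maximization can be solved in polynomial oracle-time
if a set of moves for $B$ is listed as part of the input.
\end{lemma}

Now let $A$ be an $(r+s)\times t$ integer matrix, with upper $r\times t$ block
$A_1$ and lower $s\times t$ block $A_2$. Its {\em $n$-fold matrix} is the
$(r+ns)\times nt$ matrix
$$A^{(n)}\ :=\
\begin{pmatrix}
A_1&A_1&\cdots&A_1\\
A_2&0&\cdots&0\\
0&A_2&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
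0&0&\cdots&A_2
\end{pmatrix}\ .$$
The variables fall into $n$ consecutive {\em bricks} of $t$ variables each.
A pigeonhole argument will show that the integer points of an $\ell_1$-ball,
whose radius does not depend on $n$, form a set of moves for $A^{(n)}$.
This gives the main theorem of \cite{DHORW}.

\begin{theorem}\label{Main}
Fix a positive integer $d$ and an $(r+s)\times t$ integer matrix $A$.
Then the program
$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}$$
can be solved in polynomial oracle-time, the input being $n$, the vectors
$b\in\Z^{r+ns}$ and $w_1,\dots,w_d\in\Z^{nt}$, and a comparison oracle for the
convex function $c:\R^d\to\R$.
\end{theorem}

The proof in \cite{DHORW}, which builds on work of Onn and Rothblum \cite{OR},
has five ingredients:
\begin{enumerate}
\item[(i)] the Graver basis of $A^{(n)}$ can be computed in polynomial time
\cite{DHOW,HS,SS};
\item[(ii)] it contains a direction of every edge of the integer hull;
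\item[(iii)] the zonotope generated by the projected directions refines the
projected integer hull;
\item[(iv)] in fixed dimension, the vertices of a zonotope can be listed in
polynomial time, each with a linear function exposing it \cite{EOS,GS};
\item[(v)] linear $n$-fold programs can be solved in polynomial time
\cite{DHOW}, which in turn requires a fast augmentation scheme and a method
for finding a first feasible point.
\end{enumerate}
The later accounts \cite{HKLW,Onn} follow the same plan. There are now better
arguments for (i), see \cite{EHK,KPW}, and for (v), see \cite{DHL,EHKKLO,HOW}.
But every proof known to us still enumerates a zonotope, or the equivalent
hyperplane arrangement, and calls a linear integer programming algorithm for
each vertex; see \cite{HLL,SM} for recent discussions of this reduction.
The proof below drops (ii), (iii) and (v). From (iv) it keeps only the count
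of the regions of an arrangement, which is never constructed. In place of (i)
it uses a norm bound that we prove in full. The gain is in simplicity;
we claim no improvement in running time.

Several of the ideas we use are borrowed. Scaling goes back, in this setting,
to Hochbaum and Shanthikumar \cite{HoS}. The work closest to ours is that of
Hunkenschr\"oder, Kouteck\'y, Levin and Vu \cite{HKLV} on separable convex
{\em minimization}. They undo the scaling one variable at a time and show that
each such step calls for only a sparse update of the optimum;
Lemma \ref{Step} is a convex hull counterpart of that principle. Counting
vertices by regions is the idea behind the zonotopes of \cite{GS,OR}, and
carrying a convex hull through a recursion is familiar from polytope
propagation \cite{PS}. Conformal sums come from Graver \cite{Gra}. Our norm
bound adapts the classical argument for one equation \cite{DGS,Lam} and the
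row-by-row induction of \cite{HKW,KPW}. The relaxation we start from is the
usual ``Phase I'' (see \cite{HKLV}), and the bound on the size of solutions is
of a standard kind (compare \cite{JLR}). What we add is the observation that
the whole projected hull can be carried through the scaling, since it has few
vertices on every grid along the way. One loop then handles feasibility,
optimization and vertex enumeration together.

Section \ref{Proofs} contains the proofs of Lemma \ref{Key} and
Theorem \ref{Main}; none of the works cited above is needed to check them.
Section \ref{Applications} records some consequences.

\section{Proofs}
\label{Proofs}

Here is the plan. We relax the equations to obtain a finite set $R$ that
contains the origin, and we add a linear form that recognizes the feasible
points of $R$. For each grid $L$ we consider the convex hull $Q(L)$ of the
projection of $R\cap L$. It is a single point when $L$ is coarse, and it
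determines the answer when $L=\Z^N$. We show that $Q(L)$ always has few
vertices (Lemma \ref{Count}) and is easy to update when one spacing of $L$ is
halved (Lemma \ref{Step}). This proves Lemma \ref{Key}. We then exhibit a set
of moves for $A^{(n)}$.

Let $G$ be a set of moves for $B$. Put
$U:=\|b\|_1\cdot\max_{g\in G}\|g\|_\infty$ and
$$R\ :=\ \left\{x\in\{0,1,\dots,U\}^N:\
\min(0,b_k)\leq(Bx)_k\leq\max(0,b_k)\ \mbox{ for all }k\right\}\ .$$
Then $0\in R$. Let $w_0:=b^TB$. For $x\in R$ we have $b_k(Bx)_k\leq b_k^2$ for
each $k$, with equality only if $(Bx)_k=b_k$. Hence
\begin{equation}\label{Face}
w_0x\leq b^Tb\ \mbox{ for all }x\in R,
\ \mbox{ with equality if and only if }Bx=b\ .
\end{equation}
Let $W$ be the matrix with rows $w_0,w_1,\dots,w_d$, and for a grid $L$ put
$$Q(L)\ :=\ \conv\{Wx:\ x\in R\cap L\}\ \subset\ \R^{d+1}\ .$$

Both lemmas come from the following exchange property. If $L$ is a grid of
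mesh $q$ and $x,z\in R\cap L$, then we can write
\begin{equation}\label{Exchange}
z-x=\sum_j g_j\ ,\quad\mbox{where}\quad g_j\in qG\cap L
\quad\mbox{and}\quad x+g_j,\ z-g_j\in R\cap L\quad\mbox{for all }j\ .
\end{equation}
Indeed, $\frac1qL$ is a grid of mesh $1$, so $z-x$ is a $B$-conformal sum of
vectors $g_j\in qG\cap L$. In a conformal sum, each coordinate of each term
lies between $0$ and the same coordinate of the total. So $x+g_j$ and $z-g_j$
lie coordinatewise between $x$ and $z$, and their images under $B$ lie
coordinatewise between $Bx$ and $Bz$. They therefore satisfy the bounds
defining $R$.

\begin{lemma}\label{Count}
For every grid $L$, the polytope $Q(L)$ has at most $|G|^{d+1}$ vertices.
\end{lemma}

\begin{proof}
Recall that $h$ hyperplanes cut $\R^D$ into at most $(h+1)^D$ open regions.
(By induction on $D$, the $i$-th hyperplane is cut by the earlier ones into at
most $i^{D-1}$ pieces. Each piece adds one region, so the total is at most
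$1+h^D$.) As $0\in G$, the hyperplanes $\{y:yWg=0\}$ with $g\in G$ and
$Wg\neq0$ cut $\R^{d+1}$ into at most $|G|^{d+1}$ regions.

The vectors $y$ that are uniquely maximized over $Q(L)$ at a given vertex form
a nonempty open set, so one of them lies in a region. Let $y,y'$ be chosen in
this way for distinct vertices $Wx,Wz$, where $x,z\in R\cap L$. Since
$y'W(z-x)>0$, some term $g_j$ in \eqref{Exchange} has $y'Wg_j>0$. Since
$x+g_j\in R\cap L$, we have $yWg_j\leq0$. As $g_j$ is a positive multiple of
an element of $G$, the vectors $y$ and $y'$ lie in different regions.
\end{proof}

\begin{lemma}\label{Step}
Let $L$ be a grid of mesh $q$ and let $L'\subset L$ be a grid of index two in
$L$. If $X\subseteq R\cap L'$ satisfies $\conv(WX)=Q(L')$, then
$$Y\ :=\ (X+qG)\cap R\cap L$$
satisfies $\conv(WY)=Q(L)$.
\end{lemma}

\begin{proof}
Clearly $\conv(WY)\subseteq Q(L)$. For the converse it suffices to find, for
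each $y\in\R^{d+1}$ and $z\in R\cap L$, a point of $Y$ at which the linear
form $f:=yW$ is at least $f(z)$. By hypothesis, some $x\in X$ maximizes $f$
over $R\cap L'$. If $z\in L'$, then $x\in Y$ is such a point. Otherwise
$z-x\notin L'$, so some term $g_j$ in \eqref{Exchange} is not in $L'$. Since
the index is two, $z$ and $g_j$ lie in the same coset of $L'$. Thus
$z-g_j\in R\cap L'$, and so $f(z-g_j)\leq f(x)$. This says that
$f(z)\leq f(x+g_j)$, and $x+g_j\in Y$.
\end{proof}

\noindent{\bf Lemma \ref{Key}.}
{\em Fix $d$. Convex integer maximization can be solved in polynomial
oracle-time if a set of moves for $B$ is listed as part of the input.}

\begin{proof}
Let $\ell\geq0$ be the least integer with $2^\ell>U$. Start with
$L:=2^\ell\Z^N$ and $X:=\{0\}$, so that $X=R\cap L$. While $L\neq\Z^N$,
do the following.
\begin{enumerate}
\item Halve one of the largest spacings of $L$ and call its new value $q$.
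Now $L$ is a grid of mesh $q$, in which the previous grid has index two.
\item Replace $X$ by $(X+qG)\cap R\cap L$.
\item Go through the points $x\in X$ one at a time, deleting $x$ if $Wx$ lies
in the convex hull of the images of the other points still in $X$.
\end{enumerate}
Step 3 does not change $\conv(WX)$, so by Lemma \ref{Step} we have
$\conv(WX)=Q(L)$ after every round. Step 3 also leaves just one point for each
vertex of this polytope, so $|X|\leq|G|^{d+1}$ after every round by
Lemma \ref{Count}.

There are $\ell N$ rounds. Each handles at most $|G|^{d+2}$ points, which lie
in $R+qG$ and so have polynomial binary length. For Step 3, recall
Carath\'eodory's theorem: a point in the convex hull of a subset of $\R^{d+1}$
is a convex combination of at most $d+2$ affinely independent members of that
subset. So each test amounts to solving polynomially many linear systems of
bounded size. Thus the loop runs in polynomial time.

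When the loop ends, $\conv(WX)=\conv(WR)$. Let $X^*:=\{x\in X:Bx=b\}$, a set
of feasible points, and answer as follows.
\begin{enumerate}
\item[(a)] If $X^*$ is empty, report that the program is infeasible.
\item[(b)] Otherwise, if some $g\in G$ has $g\geq0$, $Bg=0$ and $Wg\neq0$,
report unboundedness.
\item[(c)] Otherwise, use the oracle to find and output a point of $X^*$ with
the largest objective value.
\end{enumerate}
In case (b), the points $x,x+g,x+2g,\dots$ are feasible for any $x\in X^*$.
Since $w_0g=0$, their images under $w_1,\dots,w_d$ are unbounded, and the
report is correct.

For the other cases, let $z$ be any feasible point, and write it as a
$B$-conformal sum $\sum g_j$ of elements of $G$. Then every $g_j\geq0$, and
$\sum\|Bg_j\|_1=\|b\|_1$. So at most $\|b\|_1$ terms have $Bg_j\neq0$, and the
sum $z'$ of these terms satisfies $Bz'=b$ and $z'\in R$. Hence $Wz'$ is a
convex combination of points $Wx$ with $x\in X$, and by \eqref{Face} only
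points of $X^*$ can have positive weight. In particular $X^*$ is nonempty,
which justifies (a). In case (c), the terms with $Bg_j=0$ also have $Wg_j=0$,
so $Wz=Wz'\in\conv(WX^*)$. As $c$ is convex, some point of $X^*$ has objective
value at least that of $z$. So the output is optimal.
\end{proof}

It remains to find a set of moves for $A^{(n)}$. We treat the rows one at a
time, using the following fact.

\begin{lemma}\label{Row}
Let $\Delta$ be a positive integer. Every finite list of integers from
$[-\Delta,\Delta]$ can be partitioned into groups of at most $2\Delta+1$ terms
so that no two group sums have opposite signs.
\end{lemma}

\begin{proof}
By symmetry, assume that the total $\sigma$ is nonnegative. It is enough to
find one nonempty group of at most $2\Delta+1$ terms with sum in $[0,\sigma]$,
since the remaining list again has nonnegative total and we can repeat.

Pick terms one by one, the first arbitrarily, until the running sum lies in
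$[0,\sigma]$. If the running sum is negative, some unused term is positive;
pick it. If the running sum exceeds $\sigma$, some unused term is negative;
pick it. All running sums then lie in $[-\Delta,\Delta]$. If we stop within
$2\Delta+1$ picks, we have the group. If not, the first $2\Delta+1$ running
sums are nonzero, so two of them are equal, and the terms picked between them
form a group with sum $0$.
\end{proof}

\begin{lemma}\label{Moves}
Let the positive integer $a$ bound the absolute values of the entries of $A$.
Put $K_0:=2$, $K_{i+1}:=(2aK_i+1)K_i$ and $K:=K_{r+s}$. Then for every $n$,
the set $\{g\in\Z^{nt}:\|g\|_1\leq K\}$ is a set of moves for $A^{(n)}$.
\end{lemma}

\begin{proof}
Let $L=\prod q_i\Z$ be a grid of mesh $1$ and let $v\in L$. Write $v$ as a
conformal sum of terms $\pm q_ie_i$, where the $e_i$ are the unit vectors.
These terms have $\ell_1$-norm at most $K_0$. We shall only {\em merge} terms,
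that is, replace groups of terms by their sums. So the terms stay in $L$ and
the sum stays conformal. Call a row $\beta$ of $A^{(n)}$ {\em settled} if no
two of its values $\beta g$ on the terms $g$ have opposite signs. A settled
row stays settled under merging, and our task is to settle all rows.

Suppose that a family of terms, each of norm at most $K_i$, includes all terms
on which a row $\beta$ is nonzero. Apply Lemma \ref{Row} with $\Delta=aK_i$ to
the values of $\beta$ on this family, and merge the resulting groups. This
settles $\beta$, and the merged terms have norm at most $K_{i+1}$.

For each brick, settle its $s$ rows in this way, one after another, using the
family of terms supported in that brick. These rows vanish on all other terms,
because at this stage every term is supported in a single brick. When all
bricks have been treated, every term has norm at most $K_s$. Now settle the
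top $r$ rows, using the family of all terms. The final terms have norm at most
$K_{s+r}=K$.
\end{proof}

\noindent{\bf Theorem \ref{Main}.}
{\em Fix a positive integer $d$ and an $(r+s)\times t$ integer matrix $A$.
Then the program
$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}$$
can be solved in polynomial oracle-time, the input being $n$, the vectors
$b\in\Z^{r+ns}$ and $w_1,\dots,w_d\in\Z^{nt}$, and a comparison oracle for the
convex function $c:\R^d\to\R$.}

\begin{proof}
The set of moves in Lemma \ref{Moves} consists of the sums of $K$ vectors from
$\{0,\pm e_1,\dots,\pm e_{nt}\}$. There are at most $(2nt+1)^K$ such sums, and
$K$ depends only on $A$. List them and apply Lemma \ref{Key} with $B=A^{(n)}$.
\end{proof}

\section{Applications}
\label{Applications}

The corollaries in \cite{DHORW} on multiway transportation, packing and vector
partitioning are instances of Theorem \ref{Main}, so they now have elementary
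proofs too. We note two further consequences of the argument. We do not claim
them as new results, but they need no extra work here.

\subsection{Linear $n$-fold programs}

The theorem of \cite{DHOW}, which was ingredient (v) above, becomes a
by-product.

\begin{corollary}
For fixed $A$, one can in polynomial time find an optimal solution of
$\max\{wx:A^{(n)}x=b,\ x\in\N^{nt}\}$, or decide that the program is
infeasible or that $wx$ is unbounded above.
\end{corollary}

\begin{proof}
Run the algorithm with $d=1$, $w_1=w$ and $c$ the identity, replacing the
condition $Wg\neq0$ in (b) by $wg>0$. In case (b) the objective is then
unbounded above. In case (c) we have $wz\leq wz'$, in the notation of the
proof of Lemma \ref{Key}, so the output is again optimal.
\end{proof}

\subsection{Nonidentical blocks}

\begin{corollary}\label{Blocks}
Fix $d,r,s$ and $a$. Theorem \ref{Main} remains true if $t$ is part of the
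input and each brick comes with its own blocks $A_1\in\Z^{r\times t}$ and
$A_2\in\Z^{s\times t}$, with entries in $[-a,a]$.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{Moves} uses only the bound $a$ and the positions of
the zero blocks, and $K$ does not depend on $t$. So the proof of
Theorem \ref{Main} applies as it stands.
\end{proof}

For instance, in the convex bin packing problem of \cite{DHORW} with a fixed
number of item types, the weight of an item may depend on the bin that
receives it, as long as all weights are integers bounded by a constant.

\begin{thebibliography}{99}

\bibitem{DHL}
J.A. De Loera, R. Hemmecke, J. Lee,
On augmentation algorithms for linear and integer-linear programming: from
Edmonds-Karp to Bland and beyond, arXiv:1408.3518.

\bibitem{DHORW}
J.A. De Loera, R. Hemmecke, S. Onn, U.G. Rothblum, R. Weismantel,
Convex integer maximization via Graver bases,
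J. Pure Appl. Algebra 213 (2009) 1569--1577; arXiv:math/0609019.

\bibitem{DHOW}
J.A. De Loera, R. Hemmecke, S. Onn, R. Weismantel,
$N$-fold integer programming,
Discrete Optim. 5 (2008) 231--241; arXiv:math/0605242.

\bibitem{DGS}
P. Diaconis, R.L. Graham, B. Sturmfels,
Primitive partition identities,
in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, 1996, 173--192.

\bibitem{EOS}
H. Edelsbrunner, J. O'Rourke, R. Seidel,
Constructing arrangements of lines and hyperplanes with applications,
SIAM J. Comput. 15 (1986) 341--363.

\bibitem{EHK}
F. Eisenbrand, C. Hunkenschr\"oder, K.-M. Klein,
Faster algorithms for integer programs with block structure, arXiv:1802.06289.

\bibitem{EHKKLO}
F. Eisenbrand, C. Hunkenschr\"oder, K.-M. Klein, M. Kouteck\'y, A. Levin, S. Onn,
An algorithmic theory of integer programming, arXiv:1904.01361.

\bibitem{Gra}
J.E. Graver,
On the foundations of linear and integer linear programming I,
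Math. Program. 9 (1975) 207--226.

\bibitem{GS}
P. Gritzmann, B. Sturmfels,
Minkowski addition of polytopes: computational complexity and applications to
Gr\"obner bases, SIAM J. Discrete Math. 6 (1993) 246--269.

\bibitem{HLL}
S. Han, L. Li, Y. Li,
A geometric perspective on polynomially solvable convex maximization,
arXiv:2604.27427.

\bibitem{HKLW}
R. Hemmecke, M. K\"oppe, J. Lee, R. Weismantel,
Nonlinear integer programming, arXiv:0906.5171.

\bibitem{HKW}
R. Hemmecke, M. K\"oppe, R. Weismantel,
A polynomial-time algorithm for optimizing over $N$-fold 4-block decomposable
integer programs, Proc. IPCO 2010, 219--229; arXiv:0911.4055.

\bibitem{HOW}
R. Hemmecke, S. Onn, R. Weismantel,
A polynomial oracle-time algorithm for convex integer minimization,
Math. Program. 126 (2011) 97--117; arXiv:0710.3003.

\bibitem{HoS}
D.S. Hochbaum, J.G. Shanthikumar,
Convex separable optimization is not much harder than linear optimization,
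J. ACM 37 (1990) 843--862.

\bibitem{HS}
S. Ho\c{s}ten, S. Sullivant,
A finiteness theorem for Markov bases of hierarchical models,
J. Combin. Theory Ser. A 114 (2007) 311--321.

\bibitem{HKLV}
C. Hunkenschr\"oder, M. Kouteck\'y, A. Levin, T.A. Vu,
(Near)-optimal algorithms for sparse separable convex integer programs,
Proc. IPCO 2025; arXiv:2505.22212.

\bibitem{JLR}
K. Jansen, A. Lassota, L. Rohwedder,
Near-linear time algorithm for $n$-fold ILPs via color coding, arXiv:1811.00950.

\bibitem{KPW}
D. Knop, M. Pilipczuk, M. Wrochna,
Tight complexity lower bounds for integer linear programming with few
constraints, Proc. STACS 2019; arXiv:1811.01296.

\bibitem{Lam}
J.-L. Lambert,
Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une
\'equation diophantienne lin\'eaire,
C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987) 39--40.

\bibitem{Onn}
S. Onn,
Theory and applications of $n$-fold integer programming, arXiv:0911.4191.

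\bibitem{OR}
S. Onn, U.G. Rothblum,
Convex combinatorial optimization,
Discrete Comput. Geom. 32 (2004) 549--566.

\bibitem{PS}
L. Pachter, B. Sturmfels,
Parametric inference for biological sequence analysis,
Proc. Natl. Acad. Sci. USA 101 (2004) 16138--16143.

\bibitem{SS}
F. Santos, B. Sturmfels,
Higher Lawrence configurations,
J. Combin. Theory Ser. A 103 (2003) 151--164.

\bibitem{SM}
M. Soltanalian, A. Mousavi,
The rank-collapse principle for quadratic optimization, arXiv:2608.07828.

\end{thebibliography}

\end{document}
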